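\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\def\O{\Omega}
\def\o{\omega}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\K{\mathcal{K}}
\def\L{\mathcal{L}}
\def\E{\mathcal{E}}
\def\one{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Condensation and metastability in the nonlocal refuge model]{Large time behaviour of the nonlocal refuge model: condensation and metastability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the large time behaviour of the positive solutions of
$$\partial_tu=\int_\O K(x,y)u(t,y)\,dy-k(x)u+a_0u+\lambda a_1u-\beta(x)u^p$$
when the refuge $\{\beta=0\}$ sustains exponential growth. The main step is a Perron--Frobenius theorem for nonlocal operators that need not have a principal eigenfunction: for a general kernel, on a bounded or unbounded set, the normalised solutions of the linear equation are attracted by the principal eigenmeasures. When these are singular, we give a formula for the one that is selected, and a necessary and sufficient condition for this formula to hold. We then show that, for dispersal of short range $\eps$, the region of high density has spread to the distance $\eps\log t/\log p$ from the refuge at time $t$. Outside this region the population follows a boundary blow-up solution of the local equation. This selects the maximal metasolution of the local model, and we show that it can differ from the minimal one even when $\beta$ is smooth.
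\end{abstract}

\maketitle

\section{Introduction}

This article deals with the behaviour, as $t\to\infty$, of the positive solutions of
\begin{equation}\label{eq}
\partial_tu=\int_\O K(x,y)u(t,y)\,dy-k(x)u+a(x)u-\beta(x)u^p\quad\text{in }\R^+\times\bar\O,\qquad u(0,\cdot)=u_0.
\end{equation}
Here $\O\subset\R^n$ is a bounded connected open set, $K\ge0$ is a continuous kernel, $k(x):=\int_\O K(y,x)\,dy$, $p>1$, and $a:=a_0+\lambda a_1$ and $\beta\ge0$ are continuous on $\bar\O$. Coville \cite{Co15} proposed \eqref{eq} for a species living in a farmed landscape. The term $\lambda a_1$ is the effect of a practice applied to a part of the habitat, and $\o:=\{x\in\bar\O\,|\,\beta(x)=0\}$ is a refuge, where crowding has no effect. We want to know how fast and where the population accumulates once $\lambda$ is too large for a steady state to exist.

For the Laplacian this is a classical subject \cite{DH,GGLS,LG00,LG16,Ou}. A positive steady state exists exactly when $\mu_1(\Delta+a,\O)<0<\mu_1(\Delta+a,\o)$, where $\mu_1$ is the first Dirichlet eigenvalue. When $\mu_1(\Delta+a,\o)<0$, the solution becomes infinite in the refuge and stays locally bounded outside. There it is asymptotically trapped between the minimal and the maximal \emph{large solutions}, that is, solutions of
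\begin{equation}\label{local}
\Delta U+aU=\beta U^p
\end{equation}
which are infinite on $\partial\o$. Extended by $+\infty$ to $\o$, these are called \emph{metasolutions}. Many conditions on $\beta$ are known under which the two coincide, see \cite{LG16,LMV}.

For nonlocal dispersal, the steady states have received most of the attention. Garc\'ia-Meli\'an and Rossi \cite{GR} treated symmetric convolution kernels. They found that at the end of the branch the steady states blow up in the whole of $\O$, with a profile built on the principal eigenfunction of the refuge. General kernels were considered in \cite{Co15}, and fully nonlinear nonlocal operators in \cite{GK}. Two questions about the evolution problem arise from these works.

The first comes from the fact that the dispersal operator of the refuge may have no principal eigenfunction \cite{Co10}. It then has singular eigenmeasures, possibly a continuum of them \cite{BB,Co13}. Do they attract the solutions, and which one is selected? This is already a question about the linear equation, and it is the same as the stability problem for singular equilibria of mutation--selection models. Convergence to a regular equilibrium is proved in \cite{BCL,Bu}. In the singular case the question was raised, and explored numerically, by Bonnefon, Coville and Legendre \cite{BCL}. The convergence results that we know in that case concern the ``house of cards'' model, in which $K(x,y)$ does not depend on $y$ \cite{CG,DM,Ki}.

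The second question comes from the contrast between the two theories. Nonlocal dispersal of short range approximates the Laplacian on bounded time intervals \cite{SX}. How, then, can one model blow up everywhere while the other stays bounded outside the refuge?

We answer both questions. We begin with the linear equation
\begin{equation}\label{lin}
\partial_tu=\K u+b(x)u\quad\text{in }\R^+\times X,\qquad \K m(x):=\int_XK(x,y)\,dm(y).
\end{equation}
In the refuge model $X=\o$ and $b=a-k$, but we allow $X$ to be unbounded. We assume that
\begin{equation}\label{hyp}
\begin{cases}
X\text{ is the closure of a nonempty open subset of }\R^n,\\
b\in C(X),\text{ and }b(x)\to-\infty\text{ as }|x|\to\infty\text{ if $X$ is unbounded},\\
K\in C(X\times X)\text{ is bounded},\ K\ge0,\ K(x,x)>0,\ \kappa:=\sup_y\int_XK(x,y)\,dx<\infty,\\
\text{any $x,y\in X$ are joined by a chain $x=x_0,\dots,x_N=y$ in $X$ with }K(x_i,x_{i+1})>0.
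\end{cases}
\end{equation}
The last condition is automatic when $X$ is connected. No symmetry is required.

We identify integrable functions with measures, and write $\|\cdot\|$ for the total variation norm. Narrow convergence means convergence against bounded continuous functions. All positive solutions of \eqref{lin} have the same exponential growth rate $\gamma\ge\max b$ (Proposition \ref{prop-growth}). For compact $X$, the number $-\gamma$ is the generalised principal eigenvalue of \cite{Co10,Co15},
$$\mu_p:=\sup\{\mu\in\R\,|\,\exists\,\phi\in C(X),\ \phi>0,\ \K\phi+(b+\mu)\phi\le0\}.$$
We set
$$V:=\gamma-b,\qquad\Sigma:=\{V=0\},\qquad Tm:=\frac{\K m}{V},\qquad\Phi:=\sum_{j\ge0}T^j.$$
A \emph{principal eigenmeasure} is a finite measure $m\ge0$ such that $\K m=Vm$. We denote by $\E$ the cone of these measures. There are two possibilities (Proposition \ref{prop-E}).
\begin{itemize}
\item \emph{The regular case}: $\E=\R^+\phi$ for a probability density $\phi$.
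\item \emph{The singular case}: $\Sigma\ne\emptyset$, the operator $\Phi$ is bounded, and $\E$ consists of the measures $\Phi[\sigma]$ with $\sigma\ge0$ carried by $\Sigma$.
\end{itemize}
The singular case occurs, for instance, when $\sup_y\int_XK(x,y)(\max b-b(x))^{-1}dx<1$, since then $\|T\|<1$.

Our first result needs nothing more than \eqref{hyp}.

\begin{theorem}\label{thm1}
Assume \eqref{hyp}. Let $u$ solve \eqref{lin} with a finite measure $u_0\ge0$, $u_0\neq0$, as initial datum, and let $M(t):=\|u(t)\|$. Then, for every bounded continuous $\varphi$,
\begin{equation}\label{ratio}
\frac{d}{dt}\la u(t),\varphi\ra=\gamma\la u(t),\varphi\ra+o(M(t))\quad\text{as }t\to\infty.
\end{equation}
The family $u(t)/M(t)$ is tight as $t\to\infty$, and all its narrow limit points belong to $\E$. Moreover:
\begin{itemize}
\item[(i)] in the regular case, $\|u(t)/M(t)-\phi\|\to0$;
\item[(ii)] in the singular case, if $b$ has a single maximum point $x_0$, then $u(t)/M(t)$ converges narrowly to $\Phi[\delta_{x_0}]/\|\Phi[\delta_{x_0}]\|$.
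\end{itemize}
\end{theorem}

Thus in the singular case a positive fraction of the population condenses on the null set $\Sigma$. Next we find how it is shared between the points of $\Sigma$. Let
$$z(t):=\int_{\{V\le1\}}e^{-tV}dx,\qquad g_t:=\frac{e^{-tV}\one_{\{V\le1\}}}{z(t)}.$$
The function $z$ is integrable on $(0,\infty)$. We say that it is \emph{subexponential} if
\begin{equation}\label{S}
\lim_{A\to\infty}\ \limsup_{t\to\infty}\ \frac1{z(t)}\int_A^{t-A}z(s)z(t-s)\,ds=0.
\end{equation}
This holds whenever $z(t)\le Cz(2t)$, because the integral is at most $2z(t/2)\int_A^\infty z$.

\begin{theorem}\label{thm2}
Assume \eqref{hyp} and the singular case. Let $u_0\ge0$, $u_0\not\equiv0$, be bounded, continuous and integrable. Then
$$w:=u_0+\int_0^\infty e^{-\gamma s}\K u(s)\,ds=u_0+\K\Phi[u_0/V]$$
is bounded, continuous and positive, and
\begin{equation}\label{select}
\lim_{t\to\infty}\Big\|\frac{u(t)}{e^{\gamma t}z(t)}-\Phi[w\,g_t]\Big\|_{L^1(X)}=0
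\end{equation}
holds \textbf{if and only if} $z$ is subexponential. Moreover:
\begin{itemize}
\item[(i)] if $\Sigma$ is interior to $X$ and $b$ is real analytic near $\Sigma$, then \eqref{select} holds and $u(t)/M(t)$ converges narrowly;
\item[(ii)] there are a compact $X$, a constant kernel and $b\in C^\infty(X)$ for which $u(t)/M(t)$ converges for no such $u_0$.
\end{itemize}
\end{theorem}

For example, suppose that $\Sigma$ consists of nondegenerate interior maximum points $x_1,\dots,x_N$ of $b\in C^2$. Then \eqref{select} and Laplace's method give
$$\Big(\frac{t}{2\pi}\Big)^{n/2}e^{-\gamma t}u(t)\longrightarrow\sum_{i=1}^N\frac{w(x_i)}{|\det D^2b(x_i)|^{1/2}}\,\Phi[\delta_{x_i}]\quad\text{narrowly}.$$
In contrast with the Krein--Rutman theory, the limit shape depends on the initial datum if $N\ge2$.

We now come back to the refuge model.

\begin{theorem}\label{thm3}
Let $|\partial\O|=0$ and $K(x,x)>0$ on $\bar\O$. Assume that $X=\o$ and $b=a-k$ satisfy \eqref{hyp}, that $\gamma=-\mu_p>0$, and that $\beta^{-\alpha}\in L^1(\O\setminus\o)$ for some $\alpha>0$. Let $u$ solve \eqref{eq} with $u_0\in C(\bar\O)$, $u_0\ge0$, $u_0\not\equiv0$. Then:
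\begin{itemize}
\item[(i)] $\int_{\O\setminus\o}u(t,x)\,dx=O(e^{(\gamma-\delta)t})$ for some $\delta>0$;
\item[(ii)] the restriction of $u$ to $\o$ satisfies all the conclusions of Theorem \ref{thm1}. In the singular case it also satisfies the equivalence and the assertion {\rm(i)} of Theorem \ref{thm2}, with
$$w(x):=u_0(x)+\int_0^\infty e^{-\gamma s}\int_\O K(x,y)u(s,y)\,dy\,ds;$$
\item[(iii)] $u(t,\cdot)\to\infty$ uniformly in $\bar\O$, and $\beta(x)u(t,x)^p\sim\int_\O K(x,y)u(t,y)\,dy$ locally uniformly in $\bar\O\setminus\o$.
\end{itemize}
\end{theorem}

In particular, if $u(t)/M(t)\to m$, then $u(t,x)\sim\big(M(t)\K m(x)/\beta(x)\big)^{1/p}$ at each $x\notin\o$ that can be reached from $\o$ in one jump. The condition on $\beta$ holds when $\o$ is Lipschitz and $\beta$ is bounded below by a power of the distance to $\o$.

Finally we turn to the second question. Let $J$ be continuous, radial, positive in the open unit ball and zero outside, with $\int J(\xi)|\xi|^2d\xi=2n$. Let $u_\eps$ solve \eqref{eq} with $K(x,y)=\eps^{-n-2}J((x-y)/\eps)$. We write $d(x):=\operatorname{dist}(x,\o)$ and $D_\tau:=\{x\in\O\,|\,d(x)>\tau\}$.

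\begin{theorem}\label{thm4}
Let $a$ and $\beta$ be H\"older continuous, let $u_0\in C(\bar\O)$ be positive, and let $\bar D_0\subset\O$. Assume that $\o$ is the closure of a connected open set $\o_0\subset\O$ with $\mu_1(\Delta+a,\o_0)<0$. Let $\tau>0$, and let $t_\eps$ satisfy
$$\eps\log t_\eps\to\tau\log p\quad\text{as }\eps\to0.$$
Then $u_\eps(t_\eps,\cdot)\to\infty$ locally uniformly in $\{x\in\O\,|\,d(x)<\tau\}$, and $u_\eps(t_\eps,\cdot)\to U_\tau$ locally uniformly in $D_\tau$. Here $U_\tau$ is the unique positive large solution of \eqref{local} in $D_\tau$.
\end{theorem}

The confinement predicted by the local model is therefore metastable. It is lost on an exponentially long time scale, by a law that depends only on $\eps$ and $p$. As $\tau\downarrow0$, the function $U_\tau$ decreases to the maximal solution of \eqref{local} in $D_0$. This is a real selection, because the metasolution need not be unique.

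\begin{theorem}\label{thm5}
Let $n\ge2$, $p>1$, and let $D$ be a smooth bounded domain whose boundary has a flat piece. There is $\beta\in C^\infty(\R^n)$, positive in $D$ and zero outside, such that the minimal and the maximal large solutions of $\Delta U=\beta U^p$ in $D$ satisfy $\sup_DU_{\max}/U_{\min}=\infty$.
\end{theorem}

Let us add some comments. The measure $u/M$ solves the replicator--mutator equation. Hence Theorem \ref{thm1} gives the global stability of the mutation--selection balance, singular or not, whenever the fitness $b$ has a single maximum point. It covers, for instance, convolution kernels with $b=-|x|^2$ in $\R^n$. The model of \cite{BCL} with a competition rate that depends only on the competitor is $\partial_tv=\K v+(b-\la v,c\ra)v$, with $X$ compact and $c>0$ continuous. Its solution is $v=u/(1+\int_0^t\la u,c\ra)$, so \eqref{ratio} gives $v\sim\gamma u/\la u,c\ra$ when $\gamma>0$. Theorems \ref{thm1} and \ref{thm2} thus answer the question of \cite{BCL} for this model. If $z$ is regularly varying, the law of $tV$ under $g_t$ tends to a Gamma law, since its Laplace transform is $z((1+\theta)t)/z(t)$. So \eqref{select} extends to general kernels the shape of the condensate found in \cite{BDM,DM}. We do not treat \eqref{eq} in the borderline case $\gamma=0$.

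The proof of Theorem \ref{thm1} rests on an approximate logarithmic convexity in time. This is in the spirit of the ratio limit theorems of Kesten \cite{Ke63,Ke95} and of Kingman and Orey \cite{KO}. Condition \eqref{S}, and the splitting of a convolution that goes with it, come from renewal theory \cite{CNW}. For Theorem \ref{thm4} we use the relaxed limits of Barles and Perthame \cite{BP} and a convexity argument of Marcus and V\'eron \cite{MV}. A phenomenon related to Theorem \ref{thm5} is known for the curvature equation $\Delta u=|H|^2e^{2u}$ in the disc \cite{Iv}.

The paper is organised in the following way. Section \ref{s-prel} collects the spectral facts that we need. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{s-attr}, \ref{s-sel} and \ref{s-ref}, respectively. Theorems \ref{thm4} and \ref{thm5} are proved in Section \ref{s-short}.

\section{Preliminaries}\label{s-prel}

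In this section and the next two we assume \eqref{hyp}. For a finite measure $m$, the function $\K m$ is continuous, with $\|\K m\|\le\kappa\|m\|$ and $\|\K m\|_\infty\le\|K\|_\infty\|m\|$. The solution of \eqref{lin} is defined by Duhamel's formula
\begin{equation}\label{duh}
u(t)=e^{tb}u_0+\int_0^te^{(t-s)b}\K u(s)\,ds.
\end{equation}
By iteration,
\begin{equation}\label{dyson}
u(t)=S_tu_0:=\sum_{j\ge0}t^j\int_{\Delta_j}e^{t\theta_jb}\K e^{t\theta_{j-1}b}\cdots\K e^{t\theta_0b}u_0\,d\theta,
\end{equation}
where the simplex $\Delta_j:=\{\theta_i\ge0,\ \theta_0+\dots+\theta_j=1\}$ has mass $1/j!$. In particular $\|S_t\|\le e^{(\max b+\kappa)t}$.

\begin{lemma}\label{lem-pos}
For each compact $B\subset X$ there is $c>0$ such that $S_1m\ge c\,m(B)\one_B$ for all $m\ge0$.
\end{lemma}

\begin{proof}
The terms $j\ge1$ of \eqref{dyson} at $t=1$ define an integral operator. Its kernel is lower semicontinuous by Fatou's lemma. It is positive everywhere, by the chain condition and because each ball centred in $X$ meets $X$ in positive measure. So it has a positive minimum on $B\times B$.
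\end{proof}

\begin{proposition}\label{prop-growth}
There is $\gamma\in[\max b,\max b+\kappa]$ such that $\frac1t\log\la S_tu_0,\varphi\ra\to\gamma$ for all nonzero $u_0\ge0$ and all nonzero bounded continuous $\varphi\ge0$. If $X$ is compact, then $\gamma=-\mu_p$.
\end{proposition}

\begin{proof}
We may assume that $\max b=0$. Let $B:=\{b\ge-\kappa-1\}$. For a nonnegative solution $u$, let $P(t)$ and $N(t)$ be the masses of $u(t)$ in $B$ and in $X\setminus B$. By \eqref{duh},
$$N(t)\le e^{-(\kappa+1)t}N(0)+\kappa\int_0^te^{-(\kappa+1)(t-s)}(P+N)(s)\,ds,$$
and Gronwall's lemma gives
\begin{equation}\label{tail}
N(t)\le N(0)+\kappa\int_0^te^{-(t-s)}P(s)\,ds.
\end{equation}

Take first $u=S_t\one_B$. Lemma \ref{lem-pos} gives $P(t+s+1)\ge cP(t)P(s)$, so $\frac1t\log P(t)$ has a limit $\gamma\le\kappa$ by Fekete's lemma. Since $P(t)\ge\int_Be^{tb}$, we have $\gamma\ge0$. By \eqref{tail}, $\|S_t\one_B\|$ also has the growth rate $\gamma$.

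For general $u_0$ and $\varphi$, we apply Lemma \ref{lem-pos} twice on a larger compact set and get $\la S_{t+2}u_0,\varphi\ra\ge cP(t)$. For the upper bound, let $\tilde S_t$ be the semigroup associated with the kernel $\one_{X\setminus B}(x)K(x,y)$. The mass of $\tilde S_tu_0$ in $B$ is at most $\|u_0\|$, and \eqref{tail} holds for $\tilde S_t$ too. Hence $\|\tilde S_tu_0\|\le C$, and
$$S_tu_0=\tilde S_tu_0+\int_0^tS_{t-s}\big(\one_B\K\tilde S_su_0\big)\,ds\le\tilde S_tu_0+C\int_0^tS_s\one_B\,ds.$$
This proves the first assertion.

Let $X$ be compact. If $\phi>0$ and $\K\phi+(b+\mu)\phi\le0$, then $S_t\phi\le e^{-\mu t}\phi$, so $\mu\le-\gamma$. If $\mu<-\gamma$, the integral $\phi:=\int_0^\infty e^{\mu t}S_t1\,dt$ converges uniformly by \eqref{duh}, and $\K\phi+(b+\mu)\phi=-1$. So $\mu_p=-\gamma$.
\end{proof}

The next result is close to those of \cite{BB,Co13}; we prove it in the form that we need. Its assumption always holds, as the first step of the proof of Theorem \ref{thm1} will show independently.

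\begin{proposition}\label{prop-E}
Assume that $\E\ne\{0\}$. Then $|\Sigma|=0$, $1/V\in L^1_{loc}(X)$, and $\K m>0$ in $X$ for each $m\in\E\setminus\{0\}$. Moreover, either the regular case or the singular case holds.
\end{proposition}

\begin{proof}
Let $m\in\E\setminus\{0\}$. If $y\in\operatorname{supp}m$ and $K(x,y)>0$, then $\K m(x)>0$, and so $x\in\operatorname{supp}m$. By the chain condition, $\K m>0$ everywhere. The identity $\K m=Vm$ then gives $|\Sigma|=0$, $1/V\in L^1_{loc}$ and
$$m=\sigma+Tm,\qquad\sigma:=m|_\Sigma.$$
Let $B$ be the nonempty compact set $\{V\le2\kappa\}$.

Suppose that $\E$ contains a probability density $\phi$. Let $c:=\min_B\K m/\K\phi$ and $\nu:=m-c\phi=\sigma+T\nu$. The negative part $\nu^-$ vanishes on $B$, and $\nu^-\le T\nu^-$. So $\|\nu^-\|\le\frac12\|\nu^-\|$, and $\nu\in\E$. As $\K\nu$ vanishes at some point, $\nu=0$. This is the regular case.

Suppose now that $\E$ contains no probability density. Since $Tm\le m$, the functions $T^jm$ decrease to an integrable fixed point of $T$, which must be zero. Hence $m=\Phi[\sigma]$, and $\Sigma\neq\emptyset$. Some partial sum of the series $\K m=\sum_j\K T^j\sigma$ is positive on $B$. So $\one_B/V\le C\sum_{j=1}^NT^j\sigma$ for some $C$ and $N$, and $\Phi[\one_B/V]\le CNm$ has finite mass. For any $\nu\ge0$ we have
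$$T\nu\le\|K\|_\infty\|\nu\|\,\one_B/V+\one_{X\setminus B}T\nu,\qquad\|\one_{X\setminus B}T\nu\|\le\tfrac12\|\nu\|.$$
The norms $p_l$ of the operators $\sum_{j\le l}T^j$ therefore satisfy $p_{l+1}\le C'+p_l/2$. So $\Phi$ is bounded and is the inverse of $I-T$. In particular $\Phi[\sigma]\in\E$ for every $\sigma\ge0$ carried by $\Sigma$.
\end{proof}

\section{The linear problem: Attraction by the eigenmeasures}\label{s-attr}

In this section we prove Theorem \ref{thm1}. Here and in Section \ref{s-sel} we replace $u$ by $e^{-\gamma t}u$, so that $\gamma=0$ and $b=-V\le0$. With the refuge model in mind, we allow a source term. We consider
\begin{equation}\label{source}
u(t)=e^{-tV}u_0+\int_0^te^{-(t-s)V}F(s)\,ds,\qquad F:=\K u+h,
\end{equation}
where
\begin{equation}\label{hyp-h}
h\equiv0,\quad\text{or $X$ is compact, $h$ is continuous and }0\le h\le Ce^{-\delta t}\text{ with }\delta>0.
\end{equation}
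We assume that $u_0\ge0$ and $u(1)\neq0$. Since $M(t)\ge\|S_{t-1}u(1)\|=e^{o(t)}$, we have $\|h(t)\|_\infty=o(M(t))$. Hence
\begin{equation}\label{Fbound}
\|F(t)\|+\|F(t)\|_\infty\le CM(t)\quad\text{for }t\ge1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}, for the solutions of \eqref{source}]
The main point is the following.

\begin{claim}\label{cla-ratio}
For each bounded continuous $\varphi$ we have $\frac d{dt}\la u(t),\varphi\ra=o(M(t))$.
\end{claim}

Let us first conclude from the Claim. With $\varphi=1$ it gives $M'/M\to0$. So $M(t-s)/M(t)\to1$ locally uniformly in $s$, and for every $\eta>0$
\begin{equation}\label{potter}
M(t-s)\le C_\eta e^{\eta s}M(t)\quad\text{for }0\le s\le t,\ t\ge1.
\end{equation}

\emph{Step 1: the limit points.} If $X$ is unbounded, then $h\equiv0$, and for $L>1$ the mass of $u(t)$ in $\{V>L\}$ is at most
$$e^{-Lt}\|u_0\|+\kappa\int_0^te^{-Ls}M(t-s)\,ds\le\Big(o(1)+\frac{C}{L-1}\Big)M(t).$$
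So $u(t)/M(t)$ is tight. For $\varphi\in C_c(X)$, the function $\hat\varphi(y):=\int_XK(x,y)\varphi(x)\,dx-V(y)\varphi(y)$ is bounded and continuous, and
\begin{equation}\label{weak}
\frac d{dt}\la u,\varphi\ra=\la u,\hat\varphi\ra+\la h,\varphi\ra.
\end{equation}
By the Claim, every limit point $m$ satisfies $\la m,\hat\varphi\ra=0$. So $m$ is a probability measure in $\E$, and Proposition \ref{prop-E} applies. Assertion (ii) follows, since $\E$ then contains only one probability measure.

\emph{Step 2: the last jumps.} For fixed $A>0$ we have
\begin{equation}\label{recent}
\Big\|\int_0^Ae^{-sV}\big(F(t-s)-\K u(t)\big)\,ds\Big\|=o(M(t)).
\end{equation}
Indeed, by the Claim with $\varphi=K(x,\cdot)$, the integrand is $o(M(t))$ for each $(s,x)$. By \eqref{Fbound}, dominated convergence applies on $\{V\le L\}$, and the set $\{V>L\}$ contributes at most $CM(t)/L$.

\emph{Step 3: the regular case.} By Step 1, $u(t)/M(t)\to\phi$ narrowly, so $\K u(t)/M(t)\to\K\phi$ pointwise. With the same splitting, \eqref{recent} yields
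$$\frac1{M(t)}\int_0^Ae^{-sV}F(t-s)\,ds\longrightarrow\int_0^Ae^{-sV}\K\phi\,ds=(1-e^{-AV})\phi\quad\text{in }L^1(X).$$
The left hand side is at most $u(t)/M(t)$. Thus $\limsup\|(u(t)/M(t)-\phi)^-\|\le\int e^{-AV}\phi$, which tends to $0$ as $A\to\infty$. Since $u(t)/M(t)$ and $\phi$ have the same mass, (i) follows.
\end{proof}

\begin{proof}[Proof of the Claim]
We may assume that $\varphi\ge0$ and $\varphi\not\equiv0$. Suppose first that $h\equiv0$, and let $\Psi(t):=\la S_tu_0,\varphi\ra$. Let $\nu_j$ be the image of the positive measure
$$\varphi(x_j)K(x_j,x_{j-1})\cdots K(x_1,x_0)\,du_0(x_0)\,dx_1\cdots dx_j\,d\theta\quad\text{on }X^{j+1}\times\Delta_j$$
under the map $r=\sum_i\theta_iV(x_i)\ge0$. It does not depend on $t$, and its mass is at most $C\kappa^j/j!$. By \eqref{dyson},
$$\Psi(t)=\sum_{j\ge0}\int e^{j\log t-tr}\,d\nu_j(r).$$
This series is holomorphic for $\operatorname{Re}t>0$ and can be differentiated term by term. Let $\mathbb E_t$ be the mean with respect to the probability measure $\Psi(t)^{-1}t^je^{-tr}d\nu_j(r)$ on the pairs $(j,r)$. The function $\psi:=\log\Psi$ satisfies
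$$\psi''(t)=-\frac{\mathbb E_t[j]}{t^2}+\operatorname{Var}_t\Big(\frac jt-r\Big)\ge-\frac{\mathbb E_t[j]}{t^2}.$$
By Jensen's inequality, $\exp\mathbb E_t[j]\le\mathbb E_t[e^j]\le Ce^{e\kappa t}/\Psi(t)$. By Proposition \ref{prop-growth}, $\psi(t)=o(t)$. Hence $\mathbb E_t[j]\le Ct$ and
\begin{equation}\label{convex}
\psi''(t)\ge-C/t\quad\text{for }t\ge1.
\end{equation}
For $|\eta|\le\frac12$ and $t\ge2$, Taylor's formula gives
$$\eta\,\psi'(t)\le\frac{\psi(t+\eta t)-\psi(t)}t+C\eta^2=o(1)+C\eta^2.$$
Using both signs of $\eta$ and letting $\eta\to0$, we obtain $\psi'(t)\to0$. So $\Psi'=o(\Psi)=o(M)$.

Suppose now that $h\not\equiv0$, so that $X$ is compact, and let $M_1(t):=\|S_t1\|$. By Lemma \ref{lem-pos}, $M(t)\ge cM_1(t-2)\ge c'M_1(t)$. We insert $u(t)=S_tu_0+\int_0^tS_{t-s}h(s)\,ds$ in \eqref{weak}. By the first case, $\la S_tu_0,\hat\varphi\ra=o(M(t))$, and $\la S_{t-s}h(s),\hat\varphi\ra=o(M_1(t))$ for each $s$. Also, \eqref{potter} holds for $M_1$, so
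$$|\la S_{t-s}h(s),\hat\varphi\ra|\le Ce^{-\delta s}M_1(t-s)\le Ce^{-\delta s/2}M_1(t).$$
We conclude by dominated convergence.
\end{proof}

\section{The linear problem: Selection of the condensate}\label{s-sel}

In this section we prove Theorem \ref{thm2}. We keep the setting \eqref{source}--\eqref{hyp-h}, with $u_0$ bounded, continuous and integrable, and we put $w:=u_0+\int_0^\infty F(s)\,ds$.

\begin{proof}[Proof of Theorem \ref{thm2}]
We have $\int_0^\infty z=\int_{\{V\le1\}}1/V<\infty$. Each set $\{V<\eta\}$ has positive measure. So $z(t)=e^{o(t)}$, and $g_t$ concentrates on $\Sigma$. Splitting $X$ at $V=1$, we see that
\begin{equation}\label{decay}
\|e^{-sV}v\|\le Cz(s)\big(\|v\|+\|v\|_\infty\big)\quad\text{for }s\ge0.
\end{equation}
Integrating \eqref{dyson} in time gives $\int_0^\infty S_tv\,dt=\Phi[v/V]$ for functions $v\ge0$. Hence
$$\int_0^\infty u(t)\,dt=\Phi\Big[\frac1V\Big(u_0+\int_0^\infty h(s)\,ds\Big)\Big],$$
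and $\int_0^\infty M<\infty$. By \eqref{Fbound}, $w$ is bounded and continuous. It is positive by Lemma \ref{lem-pos}, and it equals $u_0+\K\Phi[u_0/V]$ when $h\equiv0$.

\emph{Step 1: a decomposition.} Let $A\ge1$ and $t>2A$. We cut the integral in \eqref{source} at $s=A$ and at $s=t-A$. The first part, together with the initial datum, is
$$e^{-tV}\Big(u_0+\int_0^Ae^{sV}F(s)\,ds\Big).$$
Its mass in $\{V>1\}$ is $O(e^{-t})=o(z(t))$. Since $g_t$ concentrates on $\{V=0\}$, it differs from $z(t)wg_t$ by at most $(C\int_A^\infty M+o(1))z(t)$ in $L^1$. By \eqref{recent} and \eqref{decay}, the last part differs from $Tu(t)=\int_0^\infty e^{-sV}\K u(t)\,ds$ by at most $(C\int_A^\infty z+o(1))M(t)$. Therefore
\begin{equation}\label{dec}
(I-T)u(t)=z(t)\,wg_t+R_A(t)+\rho_A(t),\qquad R_A(t):=\int_A^{t-A}e^{-(t-s)V}F(s)\,ds,
\end{equation}
where, for some function $\eta(A)$ tending to $0$ as $A\to\infty$,
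\begin{equation}\label{err}
\limsup_{t\to\infty}\frac{\|\rho_A(t)\|}{M(t)+z(t)}\le\eta(A),\qquad\|R_A(t)\|\le C\int_A^{t-A}z(t-s)M(s)\,ds.
\end{equation}

\emph{Step 2: sufficiency.} Assume \eqref{S}. We apply the bounded operator $\Phi=(I-T)^{-1}$ to \eqref{dec}. If $A$ is large, we get for all large $t$
$$\frac{M(t)}{z(t)}\le C+\frac12\sup_{s\le t}\frac{M(s)}{z(s)}.$$
So $M\le Cz$. By \eqref{err} and \eqref{S}, the quantity $\limsup_t\|R_A+\rho_A\|/z(t)$ then tends to $0$ as $A\to\infty$. Applying $\Phi$ once more gives \eqref{select}.

\emph{Step 3: necessity.} Assume \eqref{select}. Then $cz\le M\le Cz$ for large $t$, and $(I-T)u(t)=z(t)wg_t+o(z(t))$ in $L^1$. So $\limsup_t\|R_A(t)\|/z(t)\le C\eta(A)$. On the other hand, $\K u(s)\ge cM(s)$ on $\{V\le1\}$ for large $s$. Otherwise, by Theorem \ref{thm1}, $\K m$ would vanish somewhere for some probability measure $m\in\E$. Thus $\|R_A(t)\|\ge c\int_A^{t-A}z(t-s)z(s)\,ds$ for large $A$, and \eqref{S} follows.

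\emph{Step 4: analytic coefficients.} If $g_{t_j}\to g$ narrowly, then $T[wg_{t_j}]\to T[wg]$ in $L^1$. This follows from dominated convergence on $\{V\le L\}$ and from the bound $C/L$ on the complement. Since $\Phi=I+\Phi T$, the relation \eqref{select} then implies
\begin{equation}\label{sublim}
u(t_j)/z(t_j)\to\Phi[wg]\quad\text{narrowly}.
\end{equation}
Let $V$ be analytic near $\Sigma$, and let $\Sigma$ be interior to $X$. We use the following consequence of the resolution of singularities \cite[Chapter 7]{AGV}. For smooth $\varphi$ supported near $\Sigma$, the integral $\int\varphi e^{-tV}$ has an asymptotic expansion in the functions $t^{-\alpha}(\log t)^l$. Here $0\le l\le n-1$, and $\alpha$ runs through finitely many increasing arithmetic progressions that do not depend on $\varphi$.

Since $z(t)\ge ct^{-n/2}$ for $t\ge1$, it follows that $z(t)\sim c\,t^{-\alpha}(\log t)^l$ for some $c>0$, $\alpha$ and $l$. So $z(t)\le Cz(2t)$, and \eqref{S} holds. Each integral $\int\varphi e^{-tV}$ is $O(z(t))$, so its ratio to $z(t)$ has a limit. Hence $g_t$ converges, and (i) follows from \eqref{sublim}.

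\emph{Step 5: a smooth counterexample.} Let $X=[-1,1]^3\times[-2,2]$ and $b=-|x'|^2-f(x_4)$, where $x'\in\R^3$. We take $f$ smooth and positive except at $\pm1$, with, for small $|s|$,
$$f(1+s)=e^{-1/|s|},\qquad f(-1+s)=e^{-\theta(|s|)/|s|},\qquad\theta(s):=2+\sin\log s.$$
Since $1/|b|\in L^1(X)$, a small constant kernel puts us in the singular case, with $V=-b$.

The derivative of $\theta(s)/s$ lies between $-4s^{-2}$ and $-\frac12s^{-2}$. Let $s_t$ solve $\theta(s_t)/s_t=\log t$, and fix $\eta\in(0,1)$. Then $tf(-1+s)\to0$ uniformly for $|s|\le(1-\eta)s_t$. For small $|s|\ge(1+\eta)s_t$ we have $tf(-1+s)\ge e^{c/s_t}$. So a neighbourhood of $-1$ contributes $(2+o(1))\theta(s_t)/\log t$ to $\int e^{-tf}$. In the same way, a neighbourhood of $1$ contributes $(2+o(1))/\log t$.

Thus $z(t)$ is comparable with $t^{-3/2}/\log t$, and \eqref{S} holds. The limit points of $g_t$ are the measures $(\delta_{(0,1)}+\theta\delta_{(0,-1)})/(1+\theta)$ with $\theta\in[1,3]$. The corresponding limits in \eqref{sublim} have singular parts $wg$ that are not proportional to one another. This proves (ii).
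\end{proof}

\section{The partially controlled problem: The case of a fixed kernel}\label{s-ref}

In this section we prove Theorem \ref{thm3}. We show that the controlled region acts on the refuge as a source satisfying \eqref{hyp-h}.

\begin{proof}[Proof of Theorem \ref{thm3}]
The solution is global, grows at most exponentially, and is positive on $\bar\O$ for $t>0$. Choose $C$ such that $|\partial_tu|\le Cu$ on $[1,2]\times\bar\O$. For $0<s\le1$, the inequalities
$$u(t+s)\le e^{Cs}u(t),\qquad u(t)\le e^{Cs}u(t+s)$$
hold at $t=1$. A solution multiplied by a constant larger than $1$ is a supersolution, so they hold for all $t\ge1$. Hence $|\partial_tu|\le Cu$ for $t\ge1$, and \eqref{eq} gives
\begin{equation}\label{quasi}
\Big|\beta(x)u(t,x)^p-\int_\O K(x,y)u(t,y)\,dy\Big|\le Cu(t,x)\quad\text{for }t\ge1.
\end{equation}
In particular $\beta u^p\le C\|u(t)\|_\infty$. We may assume that $\alpha<1/p$. Writing $u=u^{1-\alpha p}(u^p)^\alpha$, we obtain
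$$N(t):=\int_{\O\setminus\o}u(t,x)\,dx\le C\|u(t)\|_\infty^{\vartheta},\qquad\vartheta:=1-\alpha(p-1)\in(0,1).$$

On $\o$ we have $\partial_tu=\K u+bu+h$, where $h:=\int_{\O\setminus\o}K(\cdot,y)u(t,y)\,dy$ satisfies $0\le h\le CN$. Let $\Lambda:=\limsup\frac1t\log\|u(t)\|_\infty$. Since $u(t)\ge S_{t-1}u(1)$ on $\o$, we have $\Lambda\ge\gamma>0$. Moreover
$$\int_\o u(t)\le\|S_tu_0\|+C\int_0^tN(s)\|S_{t-s}1\|\,ds.$$
So the exponential growth rate of $\int_\O u(t)$ is at most $\max(\gamma,\vartheta\Lambda)$.

Let $\eta>0$. Since $b\le\gamma$ on $\o$, the function $\beta$ has a positive lower bound on the compact set $\{x\in\bar\O\,|\,b\ge\gamma+\eta\}$. Consequently
$$\partial_tu\le\|K\|_\infty\int_\O u(t)+(\gamma+\eta)u+C_\eta\quad\text{in }\bar\O.$$
It follows that $\Lambda\le\max(\gamma,\vartheta\Lambda)$, whence $\Lambda=\gamma$. This proves (i) for any $\delta<(1-\vartheta)\gamma$. The function $e^{-\gamma t}h$ now satisfies \eqref{hyp-h}, so (ii) follows from Sections \ref{s-attr} and \ref{s-sel}.

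To prove (iii), choose $r>0$ and $c>0$ such that $K(x,y)\ge c$ for $|x-y|\le3r$. Suppose that $\int_{B(y,r)\cap\O}u(t)\to\infty$ for some $y\in\bar\O$. Then \eqref{quasi} shows that $u(t)\to\infty$ uniformly on $B(y,2r)\cap\bar\O$. So the assumption made on $y$ holds at all points of $B(y,r)\cap\bar\O$. It holds on $\o$ by Proposition \ref{prop-growth}, and $\bar\O$ is compact and connected. Hence $u(t)\to\infty$ uniformly. Dividing \eqref{quasi} by $\beta u^p$ ends the proof.
\end{proof}

\section{The partially controlled problem: The case of short range dispersal}\label{s-short}

In this section we prove Theorems \ref{thm4} and \ref{thm5}. We first recall some facts about \eqref{local} in a bounded open set where $\beta>0$.

Let $v$ be a subsolution and $W>0$ a supersolution, one of them classical and the other in the viscosity sense. If $\limsup v/W\le1$ at the boundary, then $v\le W$. Indeed, at an interior maximum $\theta>1$ of $v/W$ we would get $\beta(\theta W)^p\le\theta\beta W^p$.

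By the Keller--Osserman estimate \cite{Kel,Os}, a nonnegative solution in a ball $B(x,R)$ where $\beta\ge\beta_0>0$ satisfies
$$U(x)\le C(1+R^{-q}),\qquad q:=\frac2{p-1},$$
with $C$ depending only on $n,p,\beta_0$ and $\|a\|_\infty$. The large solutions on a smooth exhaustion therefore decrease to a \emph{maximal solution}. It lies above every locally bounded subsolution.

For $\eps$ smaller than the distance from $x$ to $\partial\O$, the dispersal term in \eqref{eq} is
$$\L_\eps v(x)=\eps^{-2}\int J(\xi)\big(v(x+\eps\xi)-v(x)\big)\,d\xi.$$
For $v\in C^2$ we have $\L_\eps v\to\Delta v$ locally uniformly, and $|\L_\eps v(x)|\le C\sup_{B(x,\eps)}|D^2v|$.

\begin{proof}[Proof of Theorem \ref{thm4}]
Call a sequence $(\eps_j,t_j)$ admissible if $\eps_j\to0$ and $\eps_j\log t_j\to\tau\log p$. For $x\in\O$, let $\underline u(x)$ and $\bar u(x)$ be the least and the greatest limit in $[0,\infty]$ of $u_{\eps_j}(t_j,x_j)$, over all admissible sequences and all $x_j\to x$. By a diagonal argument, these limits are attained, $\underline u$ is lower semicontinuous and $\bar u$ is upper semicontinuous.

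\begin{claim}\label{cla-front}
We have $\bar u<\infty$ in $D_\tau$, and $\underline u=\infty$ in $\{x\in\O\,|\,d(x)<\tau\}$.
\end{claim}

We postpone the proof of the Claim.

\emph{Step 1: the limit equation.} Let $\varphi$ be smooth, and let $\underline u-\varphi$ have a strict minimum equal to $0$ at the centre $x_0$ of a closed ball $B\subset\O$. Let $(\eps_j,t_j,x_j)$ realise $\underline u(x_0)$, and let $(s_j,y_j)$ minimise
$$u_{\eps_j}(s,y)-\varphi(y)+(t_j-s)/\sqrt{t_j}\quad\text{on }[t_j/2,t_j]\times B.$$
The minimum is at most $o(1)$, so $s_j>t_j/2$ for large $j$. Since $(\eps_j,s_j)$ is admissible, we get $y_j\to x_0$ and $u_{\eps_j}(s_j,y_j)\to\underline u(x_0)$. At $(s_j,y_j)$ we have $\partial_tu_{\eps_j}\le t_j^{-1/2}$ and $\L_{\eps_j}u_{\eps_j}\ge\L_{\eps_j}\varphi$. In the limit, $\Delta\varphi+a\underline u\le\beta\underline u^p$ at $x_0$.

So $\underline u$ is a viscosity supersolution of \eqref{local} in $\O$. It is positive, by the strong maximum principle applied to $\min(\underline u,1)$. In the same way, $\bar u$ is a locally bounded viscosity subsolution in $D_\tau$.

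\emph{Step 2: a barrier.} Let $y\in\o$, let $\eta>0$ be small, and put $r(x):=|x-y|-\tau+\eta$. In the set $G:=\{x\in D_{\tau-\eta/2}\,|\,r(x)<r_0\}$, the function $v:=c(r^{-q}-r_0^{-q})$ is bounded, and
$$\Delta v+av\ge c\,r^{-q-2}\Big(q(q+1)-\frac{2q(n-1)r_0}\tau-\|a\|_\infty r_0^2\Big)\ge\beta v^p.$$
Here $r_0$ and $c$ are small and do not depend on $y$ or $\eta$, and we used $qp=q+2$. On $\partial G$ we have $v=0$ or $\underline u=\infty$. So $\underline u\ge v$ in $G$. Letting $\eta\to0$ and choosing for $y$ a point of $\o$ nearest to $x$, we get
\begin{equation}\label{lower}
\underline u\ge c\big((d-\tau)^{-q}-r_0^{-q}\big)\quad\text{in }D_\tau.
\end{equation}

\emph{Step 3: identification.} The set $D_\tau$ satisfies an exterior ball condition, and $\beta>0$ on its closure. For large $L$, equation \eqref{local} therefore has a positive solution $U^L\in C(\bar D_\tau)$ equal to $L$ on the boundary. Let $U^-:=\lim_{L\to\infty}U^L$, and let $U^+$ be the maximal solution in $D_\tau$. By comparison, $U^-$ lies below every positive supersolution that blows up on $\partial D_\tau$. Hence
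$$U^-\le\underline u\le\bar u\le U^+,$$
and every positive large solution also lies between $U^-$ and $U^+$.

Step 2 applies to $U^-$ extended by $+\infty$, so $U^-$ satisfies \eqref{lower}. Also $U^+\le C(d-\tau)^{-q}$. Thus $U^+\le C_1U^-$ for some $C_1$. Following \cite{MV}, we set
$$W:=U^--\frac{U^+-U^-}{2C_1}\ge\frac12U^-.$$
By the convexity of $s\mapsto s^p$, this is a supersolution. So $W\ge U^-$, which means that $U^+=U^-$. We conclude that $\underline u=\bar u=U_\tau$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of the Claim]
\emph{The upper bound.} Fix $\eta>0$, let $\eps<\eta$ be small, and consider the times $t\le t^*:=p^{(\tau+\eta)/\eps}$. On $D_\eta$ we have $\beta\ge\beta_0>0$. Suppose that $u_\eps\le L_j$ on $[0,t^*]\times D_{\eta+j\eps}$. Then $\partial_tu_\eps\le\beta_0(C\eps^{-2}L_j-u_\eps^p)$ on $D_{\eta+(j+1)\eps}$, and so
$$u_\eps\le\max\big(\|u_0\|_\infty,(C\eps^{-2}L_j)^{1/p}\big)\quad\text{on }[0,t^*]\times D_{\eta+(j+1)\eps}.$$
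Let $L_*:=(C\eps^{-2})^{1/(p-1)}$, which exceeds $\|u_0\|_\infty$ for small $\eps$. Since $u_\eps\le\|u_0\|_\infty e^{\|a\|_\infty t}$, induction allows us to take
$$L_j=L_*\exp\big(\|a\|_\infty t^*p^{-j}\big).$$
The choice $j=\lceil(\tau+\eta)/\eps\rceil$ gives $u_\eps\le C\eps^{-q}$ on $[0,t^*]\times D_{\tau+3\eta}$.

Now let $B(x_0,R)\subset D_{\tau+3\eta}$ and $W:=A(R^2-|x-x_0|^2)^{-q}$. In $B(x_0,R-3\eps)$ we have $\L_\eps W+aW\le CA(R^2-|x-x_0|^2)^{-q-2}$. For $R-3\eps\le|x-x_0|\le R-2\eps$ we have $W\ge A(6R\eps)^{-q}$. So, for some large $A$ independent of $\eps$, the function $W$ is a supersolution in $B(x_0,R-3\eps)$, and it lies above $u_\eps$ on the surrounding shell and at $t=0$. Hence $u_\eps\le W$ in this ball for $t\le t^*$. As $\eta$ is arbitrary, $\bar u<\infty$ in $D_\tau$.

\emph{Growth in the refuge.} Let $B_0$ be a closed ball in $\o_0$. Choose a smooth domain $\o'\Subset\o_0$ that contains $B_0$ and has a positive Dirichlet eigenfunction $\phi_1$ with $\Delta\phi_1+a\phi_1=3\gamma_0\phi_1$, $\gamma_0>0$. If $\delta>0$ and $\delta\|a\|_\infty\le\gamma_0$, the function $\psi:=\phi_1^{1+\delta}$ satisfies, for any $\eta>0$,
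$$(\Delta+a-\gamma_0)(\psi-\eta)\ge\big(\gamma_0+\delta|\nabla\log\phi_1|^2\big)\psi-\|a\|_\infty\eta.$$
By Hopf's lemma, $|\nabla\log\phi_1|\to\infty$ at $\partial\o'$. So for small $\eta$ the right hand side is positive on the compact set $\{\psi\ge\eta\}$. Then $v:=(\psi-\eta)^+$, extended by zero, satisfies $\L_\eps v+av\ge\gamma_0v$ everywhere for small $\eps$. By comparison, $u_\eps\ge ce^{\gamma_0t}$ on $B_0$, with $c$ independent of $\eps$.

\emph{The lower bound.} Let $x\in\O$ with $d(x)<\tau$. Choose $x_0\in\o_0$ and $\ell<1$ such that $|x-x_0|<\ell\tau$ and $[x_0,x]\subset\O$. Fix a small $r>0$, and let $(\eps,t)$ run through an admissible sequence. Put $N:=\lceil|x-x_0|/(\ell\eps)\rceil$. Let $B_0,\dots,B_N$ be the closed balls of radius $r$ whose centres are equally spaced from $x_0$ to $x$.

Suppose that $u_\eps\ge m_j\ge1$ on $B_j$ from the time $t/2+j$ on. Each point of $B_{j+1}$ lies within $\ell\eps$ of $B_j$. So from that time on
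$$\partial_tu_\eps\ge\eps^{-2}\big(c\,m_j-Cu_\eps-Cu_\eps^p\big)\quad\text{on }B_{j+1}.$$
For a small constant $c'$, the right hand side is at least $c'm_j^{1/p}$ as long as $u_\eps\le c'm_j^{1/p}$. Hence $u_\eps\ge m_{j+1}:=c'm_j^{1/p}$ on $B_{j+1}$ from the time $t/2+j+1$ on. Starting from $m_0=ce^{\gamma_0t/2}$, we find
$$\log m_j\ge\tfrac12\gamma_0t\,p^{-N}-C\quad\text{for }j\le N.$$
Since $\lim\eps N<\tau$, the right hand side tends to $\infty$; this also justifies the condition $m_j\ge1$. As $N\le t/2$ for small $\eps$, we obtain $\underline u(x)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
We may assume that $D$ coincides with $\{x_n>0\}$ near the origin. Let $\rho\in C^\infty(\bar D)$ be positive in $D$ and equal to $\operatorname{dist}(\cdot,\partial D)$ near $\partial D$. Write $x=(x',x_n)$ and $y:=x'/x_n^3$. For small $r>0$ we consider the cusps
$$G_l:=\{0<x_n<lr,\ |y|<l/2\},\qquad l=\tfrac12,\,1,\,2,$$
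in which $\rho=x_n$.

\emph{A supersolution.} Using cut-off functions of $y$ and $x_n$, we construct $\chi,\zeta\in C^\infty(D;[0,1])$ such that
$$\chi=1-|y|^2\text{ in }G_1,\quad\chi=0\text{ outside }G_2,\qquad\zeta=0\text{ in }G_{1/2},\quad\zeta=1\text{ outside }G_1.$$
Their derivatives of order $j$ are $O(\rho^{-3j})$. The function $W:=e^{1/\rho}(1+\chi)$ satisfies $\Delta W\le C_0\rho^{-6}e^{1/\rho}$ in $D$. In $G_1$, if $r$ is small,
$$\Delta W\le e^{1/x_n}\big(-2(n-1)x_n^{-6}+Cx_n^{-4}\big)\le0.$$
We define
$$\beta:=C_0\,\zeta\,\rho^{-6}e^{-(p-1)/\rho}+e^{-(p-1)/\rho^3}.$$
This function is positive in $D$ and extends smoothly by zero. We have $\Delta W\le\beta W^p$ in $D$, and $W\to\infty$ at $\partial D$. So $U_{\min}\le W\le2e^{1/\rho}$.

\emph{A subsolution.} In $G_{1/2}$ let $s:=1-16|y|^2\in(0,1]$ and $Z_0:=e^{1/x_n^3}s^4$. We have $\Delta_y(s^4)=768(1-s)s^2-128(n-1)s^3$, $\partial_ns=O(x_n^{-1})$ and $\partial_n^2s=O(x_n^{-2})$. Therefore, with $C$ depending only on $n$, and for small $r$,
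$$\Delta Z_0\ge e^{1/x_n^3}x_n^{-6}s^2\big(9x_n^{-2}s^2-Cs+768\big)\ge Z_0.$$
Let $Z:=(Z_0-e^{8/r^3})^+$ in $G_{1/2}$, and $Z:=0$ in the rest of $D$. This function is continuous in $D$. Where it is positive,
$$\beta Z^p\le e^{-(p-1)/x_n^3}Z_0^p\le Z_0\le\Delta Z.$$
So $U_{\max}\ge Z$. On the axis $x'=0$ we have $Z/W\to\infty$ as $x_n\to0$, which proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of Differentiable Maps, Vol. II}, Birkh\"auser, 1988.

\bibitem{BP} G. Barles and B. Perthame, \emph{Exit time problems in optimal control and vanishing viscosity method}, SIAM J. Control Optim. 26 (1988), 1133--1148.

\bibitem{BDM} V. Betz, S. Dereich and P. M\"orters, \emph{The shape of the emerging condensate in effective models of condensation}, Ann. Henri Poincar\'e 19 (2018), 1869--1889.

\bibitem{BCL} O. Bonnefon, J. Coville and G. Legendre, \emph{Concentration phenomenon in some non-local equation}, Discrete Contin. Dyn. Syst. Ser. B 22 (2017), 763--781; arXiv:1510.01971.

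\bibitem{Bu} R. B\"urger, \emph{Perturbations of positive semigroups and applications to population genetics}, Math. Z. 197 (1988), 259--272.

\bibitem{BB} R. B\"urger and I. M. Bomze, \emph{Stationary distributions under mutation-selection balance: structure and properties}, Adv. in Appl. Probab. 28 (1996), 227--251.

\bibitem{CNW} J. Chover, P. Ney and S. Wainger, \emph{Functions of probability measures}, J. Analyse Math. 26 (1973), 255--302.

\bibitem{CG} B. Cloez and P. Gabriel, \emph{Fast, slow convergence, and concentration in the house of cards replicator-mutator model}, Differential Integral Equations 37 (2024).

\bibitem{Co10} J. Coville, \emph{On a simple criterion for the existence of a principal eigenfunction of some nonlocal operators}, J. Differential Equations 249 (2010), 2921--2953.

\bibitem{Co13} J. Coville, \emph{Singular measure as principal eigenfunction of some nonlocal operators}, Appl. Math. Lett. 26 (2013), 831--835.

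\bibitem{Co15} J. Coville, \emph{Nonlocal refuge model with a partial control}, Discrete Contin. Dyn. Syst. 35 (2015), 1421--1446; arXiv:1305.7122.

\bibitem{DM} S. Dereich and P. M\"orters, \emph{Emergence of condensation in Kingman's model of selection and mutation}, Acta Appl. Math. 127 (2013), 17--26.

\bibitem{DH} Y. Du and Q. Huang, \emph{Blow-up solutions for a class of semilinear elliptic and parabolic equations}, SIAM J. Math. Anal. 31 (1999), 1--18.

\bibitem{GK} G. Galise and S. Kitano, \emph{Fully nonlinear logistic equations with sanctuary regions and nonlocal diffusion}, arXiv:2610.09271.

\bibitem{GGLS} J. Garc\'ia-Meli\'an, R. G\'omez-Re\~nasco, J. L\'opez-G\'omez and J. C. Sabina de Lis, \emph{Pointwise growth and uniqueness of positive solutions for a class of sublinear elliptic problems where bifurcation from infinity occurs}, Arch. Ration. Mech. Anal. 145 (1998), 261--289.

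\bibitem{GR} J. Garc\'ia-Meli\'an and J. D. Rossi, \emph{A logistic equation with refuge and nonlocal diffusion}, Commun. Pure Appl. Anal. 8 (2009), 2037--2053.

\bibitem{Iv} O. Ivrii, \emph{Critical structures of inner functions}, J. Funct. Anal. 281 (2021).

\bibitem{Kel} J. B. Keller, \emph{On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math. 10 (1957), 503--510.

\bibitem{Ke63} H. Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys. 4 (1963), 960--969.

\bibitem{Ke95} H. Kesten, \emph{A ratio limit theorem for (sub) Markov chains on $\{1,2,\dots\}$ with bounded jumps}, Adv. in Appl. Probab. 27 (1995), 652--691.

\bibitem{Ki} J. F. C. Kingman, \emph{A simple model for the balance between selection and mutation}, J. Appl. Probab. 15 (1978), 1--12.

\bibitem{KO} J. F. C. Kingman and S. Orey, \emph{Ratio limit theorems for Markov chains}, Proc. Amer. Math. Soc. 15 (1964), 907--910.

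\bibitem{LG00} J. L\'opez-G\'omez, \emph{Large solutions, metasolutions, and asymptotic behaviour of the regular positive solutions of sublinear parabolic problems}, Electron. J. Differ. Equ. Conf. 05 (2000), 135--171.

\bibitem{LG16} J. L\'opez-G\'omez, \emph{Metasolutions of Parabolic Equations in Population Dynamics}, CRC Press, 2016.

\bibitem{LMV} J. L\'opez-G\'omez, L. Maire and L. V\'eron, \emph{General uniqueness results for large solutions}, Z. Angew. Math. Phys. 71 (2020); arXiv:1912.10861.

\bibitem{MV} M. Marcus and L. V\'eron, \emph{The boundary trace of positive solutions of semilinear elliptic equations: the subcritical case}, Arch. Ration. Mech. Anal. 144 (1998), 201--231.

\bibitem{Os} R. Osserman, \emph{On the inequality $\Delta u\ge f(u)$}, Pacific J. Math. 7 (1957), 1641--1647.

\bibitem{Ou} T. Ouyang, \emph{On the positive solutions of semilinear equations $\Delta u+\lambda u-hu^p=0$ on the compact manifolds}, Trans. Amer. Math. Soc. 331 (1992), 503--527.

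\bibitem{SX} W. Shen and X. Xie, \emph{Approximations of random dispersal operators/equations by nonlocal dispersal operators/equations}, J. Differential Equations 259 (2015), 7375--7405.

\end{thebibliography}

\end{document}
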